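\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\seq}[2]{\left\langle #1\;|\; #2\right\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Forests and outer automorphisms]{Colored forests give outer automorphisms of some Calkin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farah, McKenney and Schimmerling proved that if $\kappa$ is regular and uncountable and $2^\kappa=\kappa^+$, then the algebra of bounded operators on $\ell^2(\kappa)$, modulo those of rank less than $\kappa$, has $2^{\kappa^+}$ outer automorphisms. We give a short proof, which also embeds the group $\bbT^{\kappa^+}$ in the automorphism group.
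\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The \emph{Calkin algebra} of a Hilbert space $\cH$ is obtained from the C*-algebra $\cB(\cH)$ of bounded operators by factoring out the compact ones. An automorphism is \emph{inner} if it is conjugation by a unitary of the algebra, and \emph{outer} otherwise. For separable $\cH$, the usual axioms of set theory do not decide whether outer automorphisms exist. Phillips and Weaver \cite{PW} obtained them from the Continuum Hypothesis, and Farah \cite{F.C} ruled them out using Todor\v cevi\'c's Axiom. The Proper Forcing Axiom rules them out in every dimension \cite{F.AC}. The problem of whether they can exist for a nonseparable $\cH$ was posed again recently in \cite[Question~5.3]{PZ}.

These theorems have older counterparts for the Boolean algebra $\mathcal{P}(\omega)/\mathrm{fin}$, due to Rudin and Shelah; the survey \cite{FGVV} covers both stories. At an uncountable cardinal $\kappa$ it is also natural to factor out everything of size less than $\kappa$. On the Boolean side, Kellner and Shelah \cite{KS} found a nowhere trivial automorphism of $\mathcal{P}(\kappa)/[\kappa]^{<\kappa}$ when $\kappa$ is inaccessible and $2^\kappa=\kappa^+$. On the operator side, Farah, McKenney and Schimmerling had already proved the following, for all regular uncountable cardinals.

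\begin{theorem}[{\cite[Theorem~1.1]{FMS}}]
\label{main}
Suppose that $\kappa$ is regular and uncountable, and that $2^\kappa=\kappa^+$. If $\cH$ has dimension $\kappa$ and $\cJ$ consists of the operators in $\cB(\cH)$ of rank less than $\kappa$, then $\cB(\cH)/\cJ$ has $2^{\kappa^+}$ outer automorphisms.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{main}. (The second theorem of \cite{FMS}, about $\cJ$ modulo the compact operators, is independent of it and is not discussed here.) Our argument yields a little more.

\begin{theorem}
\label{torus}
Under the hypotheses of Theorem~\ref{main}, there is an injective group homomorphism from $\bbT^{\kappa^+}$ into $\Aut(\cB(\cH)/\cJ)$.
\end{theorem}

As in \cite{FMS}, we exhaust the quotient by block-diagonal subalgebras and conjugate by a coherent family of diagonal unitaries. This scheme comes from Farah's proof of the Phillips--Weaver theorem \cite[\S1]{F.C}, and it was recast in terms of inverse limits of groups by Coskey and Farah \cite{CF}. The main work lies in keeping the unitaries coherent through limit stages. In \cite{FMS} one builds a binary tree of clubs and unitaries, and there are two limit constructions: an ultrafilter limit at cofinality less than $\kappa$, and a patching argument, with a diagonal intersection of clubs, at cofinality $\kappa$.

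We instead make the blocks the components of a forest, and record only the ratio of the diagonal entries along each edge. That such ratios can be prescribed freely on a forest is a familiar fact of graph theory. Coherence then becomes almost-inclusion of sets of edges, and upper bounds are obtained by deleting a few edges and taking a union, whatever the cofinality. Coloring the edges lets one sequence of forests produce all the automorphisms at once. The proof needs no clubs, ultrafilters or elementary submodels, and it uses no result of the papers cited. Apart from their colors, our forests are partial regressive functions with small fibers, the objects in Neumer's characterization of nonstationary sets \cite{N}, and Lemma~\ref{bound} adapts the standard diagonal union of such sets.

We close the introduction by fixing notation. From now on $\kappa$ is regular and uncountable, and $\cH$ is the complex Hilbert space $\ell^2(\kappa)$, with standard basis $\seq{e_\xi}{\xi<\kappa}$. For $K\subseteq\kappa$, the closed span of the $e_\xi$ with $\xi\in K$ is $\ell^2(K)$. The \emph{rank} of an operator is the Hilbert dimension of the closure of its range. We abbreviate $\cB(\cH)$ to $\cB$, and write $[x]$ for the image of $x$ in $\cB/\cJ$. For a unitary $u$ we put $(\Ad u)(a)=uau^*$, and $\bbT$ is the circle group. A set is \emph{small} if its cardinality is less than $\kappa$, and $A\subseteq^* B$ means that $A\setminus B$ is small. By regularity, a union of fewer than $\kappa$ small sets is small.

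\section{Colored forests}
\label{sec:forests}

This section contains the proofs of both theorems. We begin with an observation. If every vertex of a graph on $\kappa$ has a small set of neighbors, then every connected component is small. Indeed, the balls of finite radius are small by induction, and a component is a countable union of these.

\begin{definition}
An \emph{edge} is a triple $(\xi,\eta,\gamma)$ with $\eta<\xi<\kappa$ and $\gamma<\kappa^+$. We call $\xi$ its \emph{top}, $\eta$ its \emph{bottom} and $\gamma$ its \emph{color}. A set $F$ of edges is a \emph{forest} if each ordinal is the top of at most one edge of $F$, and the bottom of fewer than $\kappa$ edges of $F$. An ordinal below $\kappa$ which is the top of no edge of $F$ is a \emph{root} of $F$.
\end{definition}

We regard a forest as a graph with vertex set $\kappa$. Following edges downward from any vertex, we arrive at a root after finitely many steps. So every component contains a root. Since the components are small, there are $\kappa$ roots.

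\begin{definition}
Let $F$ be a forest. We write $\cD[F]$ for the set of $x\in\cB$ which map $\ell^2(K)$ into itself for every component $K$ of $F$. For $z\in\bbT^{\kappa^+}$, define $f^z_F:\kappa\to\bbT$ recursively, by giving it the value $1$ at each root and setting
\begin{equation}
\label{ratio}
f^z_F(\xi)=z(\gamma)f^z_F(\eta)\qquad\text{for }(\xi,\eta,\gamma)\in F.
\end{equation}
Let $u^z_F$ be the diagonal unitary $e_\xi\mapsto f^z_F(\xi)e_\xi$.
\end{definition}

Thus $f^z_F(\xi)$ is the product of the numbers $z(\gamma)$ along the path from $\xi$ down to its root. In particular $u^z_Fu^w_F=u^{zw}_F$ and $u^1_F=1$.

\begin{lemma}
\label{cover}
Given a forest $F$ and $x\in\cB$, there is a forest $G\supseteq F$ with $x\in\cD[G]$.
\end{lemma}

\begin{proof}
Form a graph $\Gamma$ on $\kappa$ by joining two vertices if they are joined in $F$, or if they index a nonzero matrix entry of $x$. Each row and column of this matrix is square-summable, and so has countably many nonzero entries. Hence the components of $\Gamma$ are small. For each component $K$ of $\Gamma$, and each root $\xi\in K$ of $F$ other than $\min K$, add the edge $(\xi,\min K,0)$ to $F$. The result is a forest $G$. Every vertex of $K$ is now connected to $\min K$, so $G$ has the same components as $\Gamma$, and $x\in\cD[G]$.
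\end{proof}

\begin{lemma}
\label{agree}
If $F\subseteq^* G$ are forests, $x\in\cD[F]$ and $z\in\bbT^{\kappa^+}$, then
\[
(\Ad u^z_G)(x)-(\Ad u^z_F)(x)\in\cJ.
\]
\end{lemma}

\begin{proof}
Let $S$ be the union of those components of $F$ which contain an edge of $F\setminus G$. This set is small. If $K$ is any other component of $F$, then \eqref{ratio} shows that $f^z_G/f^z_F$ has the same value at both ends of each edge of $F$ in $K$, and so is constant on $K$. On the $x$-invariant subspace $\ell^2(K)$ the two unitaries therefore differ by a scalar, and the two conjugates of $x$ coincide. Their difference thus vanishes on $\ell^2(\kappa\setminus S)$, and has rank at most $|S|$.
\end{proof}

\begin{lemma}
\label{bound}
For every $\subseteq^*$-chain of at most $\kappa$ forests, there is a forest $G$ such that $F\subseteq^* G$ for each $F$ in the chain.
\end{lemma}

\begin{proof}
If the chain is empty, take $G=\emptyset$. Otherwise list it as $\seq{F_i}{i<\kappa}$, in any order and allowing repetitions. Say that two edges \emph{clash} if they are distinct and have the same top. The clashes between $F_i$ and $F_j$ pair off some edges of $F_i\setminus F_j$ with some edges of $F_j\setminus F_i$. One of these two sets is small, so there are fewer than $\kappa$ such clashes.

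Delete from $F_i$ the edges whose bottom is less than $i$, and the edges which clash with an edge of some $F_j$ with $j<i$. This removes a small set. Let $G$ be the union of what remains of all the $F_i$, so that $F_i\subseteq^* G$. No two edges of $G$ clash. The edges of $G$ with a given bottom $\eta$ all come from the $F_i$ with $i\le\eta$, so they form a small set. Hence $G$ is a forest.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{torus}]
We shall find forests $F_\alpha$, for $\alpha<\kappa^+$, with three properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $F_\alpha\subseteq^* F_\beta$ whenever $\alpha<\beta$.
\item Each $x\in\cB$ belongs to some $\cD[F_\alpha]$.
\item $F_\alpha$ includes a set $M_\alpha$ of $\kappa$ edges of color $\alpha$, no two of which share a vertex.
\end{enumerate}

\begin{claim}
\label{embed}
Any such sequence gives an injective homomorphism $z\mapsto\Phi^z$ from $\bbT^{\kappa^+}$ into $\Aut(\cB/\cJ)$.
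\end{claim}

\begin{proof}
Put $\Phi^z_\alpha=\Ad[u^z_{F_\alpha}]$. If $x\in\cD[F_\alpha]$, then $\Phi^z_\beta([x])=\Phi^z_\alpha([x])$ for all $\beta\ge\alpha$, by (a) and Lemma~\ref{agree}. So by (b), for each $a\in\cB/\cJ$ the sequence $\seq{\Phi^z_\beta(a)}{\beta<\kappa^+}$ is eventually constant. Let $\Phi^z(a)$ be its eventual value. On any finite set $\Phi^z$ agrees with $\Phi^z_\beta$ for all large $\beta$. It follows that $\Phi^z$ is a $*$-homomorphism, and that the identities $\Phi^z_\beta\circ\Phi^w_\beta=\Phi^{zw}_\beta$ and $\Phi^1_\beta=\mathrm{id}$ pass to the limit. Thus $\Phi^z$ is an automorphism, with inverse $\Phi^{\bar z}$, and $z\mapsto\Phi^z$ is a homomorphism.

Let $v_\alpha$ be the partial isometry which sends $e_\eta$ to $e_\xi$ for each $(\xi,\eta,\alpha)\in M_\alpha$, and sends all other basis vectors to $0$. By (c), it lies in $\cD[F_\alpha]$ and has rank $\kappa$. From \eqref{ratio} we get
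\[
\Phi^z([v_\alpha])=\Phi^z_\alpha([v_\alpha])=z(\alpha)[v_\alpha].
\]
Since $[v_\alpha]\ne0$, the automorphism $\Phi^z$ determines $z(\alpha)$ for every $\alpha$.
\end{proof}

It remains to produce the forests. An operator is determined by its matrix, so $|\cB|=2^\kappa=\kappa^+$, and we may list $\cB$ as $\seq{x_\alpha}{\alpha<\kappa^+}$. At stage $\alpha$, Lemma~\ref{bound} provides a forest which almost includes all the earlier ones. Split its $\kappa$ roots into pairs, and join each pair by an edge of color $\alpha$. These edges form $M_\alpha$, and after adding them we still have a forest. Extend it by Lemma~\ref{cover} to a forest $F_\alpha$ with $x_\alpha\in\cD[F_\alpha]$. Then (a)--(c) hold, and Theorem~\ref{torus} is proved.

Finally, $\cB/\cJ$ has at most $\kappa^+$ elements. It therefore has at most $\kappa^+$ inner automorphisms, and at most $2^{\kappa^+}$ automorphisms altogether. The $\Phi^z$ are $2^{\kappa^+}$ distinct automorphisms, so the number of outer ones is exactly $2^{\kappa^+}$. This proves Theorem~\ref{main}.
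\end{proof}

\begin{remark}
The construction in \cite{FMS} really requires only that the club filter on $\kappa$ be generated by $\kappa^+$ clubs $C_\alpha$, and the same is true of ours. At stage $\alpha$, run the proof of Lemma~\ref{cover} with the nonzero entries of $x$ replaced by the pairs lying in a common interval $[\delta,\delta')$, where $\delta<\delta'$ are consecutive points of $C_\alpha\cup\{0\}$. For any $x\in\cB$, the $\delta$ for which $\ell^2(\delta)$ reduces $x$ form a club. This club includes some $C_\alpha$, and then $x\in\cD[F_\alpha]$. So (a)--(c) still hold and Claim~\ref{embed} applies. If in addition $2^\kappa<2^{\kappa^+}$, then $2^{\kappa^+}$ of the $\Phi^z$ are outer. The corresponding weakening of the Continuum Hypothesis in the separable case appears in \cite[\S1]{F.C}, where the counting step is credited to Geschke.
\end{remark}

\end{document}
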